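# Shape of the post-measurement entropy and phase diagram of the one-way quantum deficit for two-qubit X states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-way quantum deficit of a two-qubit X state is the minimum of an entropy over one measurement angle. Its phase diagrams have been drawn by inspecting this entropy numerically, and here we determine its possible shapes analytically. For every X state it has at most eight interior extrema. For all symmetric XXZ states, and for two regions of full dimension in the seven-parameter space, it has at most two, with the maximum before the minimum. In these cases the four known kinds of phase boundary are the only ones. For the XXZ family we also prove that the optimal angle cannot jump when $c_3\ge0$, and that the phase with a variable optimal angle is confined to $-4/5<c_3<1/3$.

## 1 Introduction

The one-way quantum deficit is the least increase of entropy caused by a von Neumann measurement on one part of a bipartite system [1]. For X states the optimization reduces to a single polar angle $\theta\in[0,\pi/2]$ [2,3]. The optimal angle can be $0$, $\pi/2$ or an interior value $\vartheta$. This gives three phases, $\Delta_0$, $\Delta_{\pi/2}$ and $\Delta_\vartheta$.

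Yurischev found that the post-measurement entropy can have two interior extrema [4]. He then constructed the phase diagram of the three-parameter symmetric XXZ family [5] and its temperature-field version [6]. These diagrams contain four kinds of boundary. A fifth kind, a jump between $\pi/2$ and an interior angle, was noted as conceivable but was not observed. The phases were identified by examining computed curves, so further extrema and boundaries were not excluded.

The earlier analytic results that we know give sufficient conditions for an endpoint to be optimal. See [2] for the deficit and [7] for the discord.

In this paper we prove the classification observed in [4–6] and extend it to seven-dimensional regions of X states. We also show that $\Delta_\vartheta$ is already absent for $c_3\le-4/5$, whereas in [5] it was seen to disappear only as $c_3\to-1$.

Section 2 fixes the notation and states the shape theorem. Section 3 collects formulas for the derivatives, and Sec. 4 contains the proof. Boundaries are discussed in Sec. 5 and the XXZ diagram in Sec. 6. Section 7 describes what remains open.

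## 2 General X state and its post-measurement entropy

Let $\rho$ be an X state, and let qubit $B$ be measured. Put
$$a=s_1=\langle\sigma_z\otimes1\rangle,\quad b=s_2=\langle1\otimes\sigma_z\rangle,\quad c_3=\langle\sigma_z\otimes\sigma_z\rangle,\quad c=2(|\rho_{14}|+|\rho_{23}|),$$
$$r^2=a^2+c^2,\qquad m=ac_3,\qquad d=c_3^2-c^2,\qquad k=b^2-d .$$
With $x=\cos\theta$, define
$$p=1+bx,\qquad q=r^2+2mx+dx^2,\qquad \lambda_\pm=p\pm\sqrt q,$$
$$D=\lambda_+\lambda_-=1-r^2+2(b-m)x+kx^2 .$$
For the optimal azimuth, the post-measurement state has eigenvalues $\lambda_\pm(x)/4$ and $\lambda_\pm(-x)/4$ [2,3]. Its entropy is
$$\tilde S(\theta)=2\ln2-\tfrac14F(y),\qquad F(y)=f(x)+f(-x),\qquad f=\sum_\pm\lambda_\pm\ln\lambda_\pm,\qquad y=x^2,$$
and the deficit is $\Delta=\min_\theta\tilde S-S(\rho)$.

We also need the constants
$$n=m-br^2,\qquad e=d-2bm+b^2r^2,\qquad \beta=bm-d,$$
$$\kappa=m^2-dr^2=c^2(r^2-c_3^2)=n^2-er^2,$$
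$$\delta=(b-m)^2-k(1-r^2)=n^2+e(1-r^2)=\kappa+e .$$
The discriminant $\delta$ of $D$ factorizes:
$$\delta=\prod_\pm\Big[c^2-4\big(\sqrt{\rho_{11}\rho_{44}}\pm\sqrt{\rho_{22}\rho_{33}}\big)^2\Big].$$

The *symmetric XXZ states* are those with $a=b=s$ and $\rho_{14}=0$. For them $c=|c_1|$, and they fill the tetrahedron $|s|\le(1+c_3)/2$, $|c_1|\le(1-c_3)/2$.

We say that $F'$ *shows* a sign pattern if it takes those signs at an increasing sequence of points of $(0,1)$.

**Theorem 1.**

1. For any X state, a nonconstant $\tilde S$ has at most eight extrema in $(0,\pi/2)$.
2. $F'$ does not show $(-,+,-)$ if one of the following holds:
   - (A) $|\rho_{14}|+|\rho_{23}|<|\sqrt{\rho_{11}\rho_{44}}-\sqrt{\rho_{22}\rho_{33}}|$;
   - (B) $s_1s_2c_3\le0$;
   - (C) $\rho$ is a symmetric XXZ state.

   Thus $\tilde S$ has at most two interior extrema. If there are two, the maximum lies at the smaller angle.
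3. If (B) or (C) holds and $\delta<0$, then $F'$ does not show $(-,+)$. Thus $\tilde S$ has at most one interior extremum, and it is a minimum.

A sign pattern is witnessed by finitely many strict inequalities between values of $F$, so it survives small changes of the state. It therefore suffices to treat a dense set in each class. We assume from now on that $\rho$ has full rank and $\delta\ne0$. Then (A) means $\delta>0$. That condition is open, so under it we may also assume $d\neq0$.

## 3 Formulas for the derivatives

The first derivative can be written through the characteristic polynomial, as in [8]. Put
$$P=(u^2-r^2+ky)^2-4y(ub-m)^2=\prod_\pm\big[(u\pm bx)^2-q(\pm x)\big].$$
Both factors are positive for $u\ge1$, and hence so is their mean $u^2-r^2+ky$. The four eigenvalues have a constant sum, so
$$F'(y)=-\int_1^\infty\frac{\partial_yP}{P}\,du=2\int_1^\infty\frac{2(ub-m)^2-k(u^2-r^2+ky)}{P}\,du. \tag{1}$$

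For the second derivative, put
$$z=q/p^2,\qquad\zeta=1-z,\qquad T(z)=\sum_{j\ge0}\frac{z^j}{2j+3}=\int_0^1\frac{u^2\,du}{1-u^2z}.$$
In the variable $\eta=x/p$ we have $z=r^2+2n\eta+e\eta^2$, and hence $(dz/d\eta)^2=4(\kappa+ez)$.

Write $f=2p\ln p+pH(z)$. Then $H'=1+zT$ and $2H''=1/\zeta-T$. Since $(pH)_{xx}=p^{-3}H_{\eta\eta}$, we obtain
$$\varphi:=\tfrac12f''=\frac{b^2}{p}+\frac{\Psi(z)}{p^3},\qquad \Psi(z)=\frac{\delta}{\zeta}-\kappa T(z). \tag{2}$$
Also
$$\frac{d}{dx}F(x^2)=2\int_0^xw(t)\,dt,\qquad w(t)=\varphi(t)+\varphi(-t). \tag{3}$$

We use the following properties of $T$ on $0\le z<1$:
$$T\ge\tfrac13,\quad \zeta T\le\tfrac13,\quad \zeta T\text{ decreases in }z,\quad T^2\le T'\le\frac{3T}{5\zeta},\quad \zeta T''\le2T'. \tag{4}$$
All but the upper bound on $T'$ follow directly from the integral, using Cauchy–Schwarz for $T^2\le T'$.

For the remaining bound, write $T=\frac12\int_0^\infty(1+u)^{-3/2}(u+\zeta)^{-1}du$. In the variables $\ln u$ and $\ln\zeta$ this is a convolution of log-concave functions. By Prékopa's theorem [9], **$\ln T$ is concave in $\ln\zeta$**. Its slope at $\zeta=1$ is $-3/5$, which gives the bound.

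If $k\le0$, then $F'\ge0$ by (1). If $e\ge0$, then $\delta\ge\max(0,\kappa)$, so $\Psi\ge0$ and again $F'\ge0$. We may therefore assume
$$k>0,\qquad e<0 .$$
Then $r>0$, because $r=0$ would give $e=c_3^2$. Hence $\kappa=n^2-er^2>0$.

## 4 Shapes of the post-measurement entropy

### 4.1 Arbitrary X states

By density we may take $dm\ne0$. Since $\kappa>0$, both $q(t)$ and $G=r^2-dt^2$ are positive on $(-1,1)$. Differentiating (2) gives
$$q\varphi'+\tfrac32q'\varphi=E:=2bd+\frac{\beta D'}{2D}+\delta\Big(\frac pD\Big)' .$$
In this subsection, subscripts $\pm$ denote values at $\pm t$. Put
$$Z=\frac{E_+q_--E_-q_+}{6mG},\qquad \mathcal Q=\frac{dZ}{dt}-\frac{E_-q'_++E_+q'_-}{4mG}.$$
Using $q'_+q_-+q'_-q_+=4mG$, we find
$$\frac{d}{dt}\big(q_+^{3/2}w\big)=\frac{6mG\,q_+^{1/2}}{q_-}(\varphi_-+Z),\qquad \frac{d}{dt}\big[q_-^{3/2}(\varphi_-+Z)\big]=q_-^{3/2}\mathcal Q .$$

The function $\mathcal Q$ is rational, with denominator $(D_+D_-)^3G^2$ of degree 16. At infinity $\mathcal Q\sim 2d/(3mt^2)$, so its numerator has degree 14.

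Suppose $F'$ has $N$ zeros in $(0,1)$. Then $f'(t)-f'(-t)$ has at least $2N+1$ zeros in $(-1,1)$. Three applications of Rolle's theorem give at least $2N-2$ zeros of $\mathcal Q$. Hence $N\le8$, which proves part 1.

### 4.2 The case $\delta>0$

The roots of $D$ are now real, have the same sign, and lie outside $[-1,1]$. After the reflection $x\to-x$ if necessary, they satisfy $1<x_1<x_2$.

The function $f$ continues analytically to the upper half-plane, where it grows as $O(|x|\ln|x|)$. Cauchy's formula in the plane $\mathbb C\setminus[1,\infty)$ gives
$$F'(y)=\int_1^\infty\frac{h(\sqrt Y)}{(Y-y)^2}\,dY,\qquad \pi h(x)=\operatorname{Im}f(x+i0)-\operatorname{Im}f(-x+i0). \tag{5}$$

To compute $h$ we use two rules. The argument of $\lambda_\pm$ drops by $\pi$ when $x$ passes one of its simple zeros from left to right. Where $q<0$, one has $\operatorname{Im}f=p\arg D$.

Let $J$ be the component of $\{q>0\}$ containing $0$. If $d>0$, let $J'$ be the other component. For $b\neq0$ we have $e=b^2q(-1/b)<0$, so $p$ vanishes only where $q<0$. Hence $p>0$ on $J$ and $p<0$ on $J'$.

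The roots of $D$ lie where $q>0$. Since $D>0$ at the zeros of $q$, both roots lie in the same component. There are three cases.

**(i) The roots lie in $J$, and $J$ has a right endpoint $x_3$.** The negative axis contributes nothing, and
$$h=0,\quad-\lambda_-,\quad-2\lambda_-,\quad-2p$$
on $(1,x_1)$, $(x_1,x_2)$, $(x_2,x_3)$ and $(x_3,\infty)$, respectively. The last formula also holds on $J'$, where both eigenvalues have argument $-\pi$. Thus $h$ is positive on $(x_1,x_2)$ and negative afterwards, until the zero of $p$ if there is one.

**(ii) The roots lie in $J'$.** On entering $J'$, the eigenvalues $p\pm\sqrt q$ have arguments $\pm\pi$. Both roots belong to $p+\sqrt q$. Thus $h$ equals successively $2\sqrt q$, $\sqrt q-p$ and $-2p$, so $h\ge0$.

**(iii) $J$ is unbounded on the right, and $J'=(-\infty,-x_4)$.** The positive axis contributes $-\lambda_-$ on $(x_1,x_2)$ and $-2\lambda_-$ beyond $x_2$. The negative axis adds $2\sqrt{q(-x)}$ for $x>x_4$. So $h\ge0$ up to $x_2$, and $h<0$ for $x_2<x\le x_4$. For $x>\max(x_2,x_4)$,
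$$\frac{h}{2x}=\frac{W}{x}-\frac1x-b,\qquad W=\sqrt{q(x)}+\sqrt{q(-x)} .$$
Completing the square in $q$ gives $W\le2\sqrt d\,x$ and $W'\ge2\sqrt d$. Hence $h/x$ increases there.

In every case, either $h\ge0$, or there are $Y_1<Y_2\le\infty$ such that $h(\sqrt Y)\le0$ on $(Y_1,Y_2)$ and $h(\sqrt Y)\ge0$ elsewhere.

The rest is the standard variation-diminishing argument [10]. Fix $y_1<y_2<y_3$ and put $\omega=1/(Y-y_2)$. The function
$$\alpha_1[1+(y_2-y_1)\omega]^{-2}+\alpha_3[1-(y_3-y_2)\omega]^{-2}-1$$
is convex in $\omega$ for $\alpha_1,\alpha_3>0$. Its first term decreases and its second increases, so positive $\alpha_1,\alpha_3$ can be chosen to make it vanish at $Y_1$ and $Y_2$. Its product with $h$ is then nonnegative. By (5),
$$\alpha_1F'(y_1)-F'(y_2)+\alpha_3F'(y_3)\ge0 .$$
This excludes $(-,+,-)$ whenever $\delta>0$.

### 4.3 The case $\delta<0$: two criteria

The singularities of $f$ are now complex, and (5) is not available. If $b=0$, then $\varphi<0$ and $F'<0$. Otherwise reflect so that $b>0$. Put
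$$z_0=\frac{\kappa}{|e|}\in(0,1),\qquad\zeta_0=1-z_0,\qquad\xi_*=\frac\beta{|e|},\qquad \mu(z)=\frac{\zeta_0}{\zeta}+z_0T(z).$$
Completing the square in $z$ and using (2) gives
$$z=z_0-\frac{|e|}{b^2}\Big(\frac1p-\xi_*\Big)^2,\qquad \varphi=\frac{b^2}{p}(1-M),\qquad M=\frac{|e|\mu}{b^2p^2}.$$
If $\xi_*\le0$, then $\mu\le1/\zeta$ gives $M\le1$, so $F'\ge0$.

Let $\xi_*>0$, and introduce $\ell=\xi_*p$, $\xi=1/\ell$ and $K=|e|\xi_*^2/b^2$. Then
$$z=z_0-K(\xi-1)^2,\qquad M=K\xi^2\mu,\qquad \varphi=b^2\xi_*\Phi,\qquad \Phi(\ell)=\xi-\frac{\xi^3}{g((\xi-1)^2)},$$
where $g(u)=1/[K\mu(z_0-Ku)]$.

The function $\mu$ is a positive mixture of functions $1/(\zeta+\text{const})$. Cauchy–Schwarz gives $\mu\mu''\ge2\mu'^2$, so $g$ is increasing and concave. With $\gamma=g'=\mu'/\mu^2$,
$$\Phi'=2\xi^2-3\xi\Phi+2\gamma(\ell-1)(\xi-\Phi)^2. \tag{6}$$

**Lemma 1.** Put $\mu_0=\mu(z_0)=\operatorname{artanh}\sqrt{z_0}/\sqrt{z_0}$ and $A=z_0\mu(z)$.

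(a) $\zeta\mu\ge\zeta_0\mu_0$ and $\gamma\le1/(\zeta_0\mu_0)\le1/\zeta_0$. If $z_0\le5/8$, then $\gamma\le2$.

(b) If $z_0\ge1/2$, then $A\ge1/3$. If also $A<1$, then $\gamma\le5.8A$.

*Proof.* (a) We have $\mu'\le\mu/\zeta$, and $\zeta\mu=\zeta_0+z_0\zeta T$ decreases in $z$. The product $\zeta_0\mu_0$ decreases in $z_0$. At $z_0=5/8$, five terms of the series give $\mu_0>4/3$.

(b) Put $\Theta=\zeta T\le1/3$. Then $A-T=(\zeta_0/\zeta)[z_0-(1+z_0)\Theta]\ge0$. By (4),
$$\gamma\le\frac{\zeta_0+\frac35z_0\Theta}{(\zeta_0+z_0\Theta)^2}\le\frac{3}{5\Theta}.$$
The second inequality is equivalent to $\zeta_0(3-5\Theta)+z_0\Theta(1-3\Theta)\ge0$.

Now $\mu_0$ at $z_0=0.9$ equals $\ln(3+\sqrt{10})/\sqrt{0.9}$, which gives $T(0.9)=1.0186\ldots$ So $T\le A<1$ forces $\zeta>0.1$. Concavity of $\ln(\zeta T^2)$ in $\ln\zeta$ then gives $\zeta T^2\ge\min\{1/9,\,0.1037\}$. Hence $\gamma\le5.8T\le5.8A$. ∎

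Let $t\in(0,1)$ be a zero of $w$. Subscripts 1 and 2 now refer to $x=-t$ and $x=t$, so $\ell_1<\ell_2$. Put
$$\Sigma=\ell_1+\ell_2=2\xi_*,\quad\sigma=\xi_1+\xi_2,\quad\varepsilon=\xi_1-\xi_2,\quad v=\Phi_2=-\Phi_1,\quad\Gamma=\max(\gamma_1,\gamma_2).$$

**Lemma 2.** Under either of the following conditions, $v>0$ and $w'(t)<0$:

(a) $\xi_1\le2$ and $\Gamma(\sigma-1)\le\sigma$;

(b) $\ell_1\ge1$ and $\Sigma\ge5/2$.

*Proof.* Suppose $v\le0$. Then $g_1\ge\xi_1^2$ and $g_2\le\xi_2^2$, so $g_1-g_2\ge\varepsilon\sigma$. The arguments of $g_1$ and $g_2$ differ by $\varepsilon(\sigma-2)$. Concavity then forces $\Gamma(\sigma-2)\ge\sigma$. This is impossible under (a), and also whenever $\sigma\le2$, which includes (b).

So $v>0$ in all these cases. Since $M_2=1-v\ell_2>0$, we have $v<\xi_2$, and therefore
$$1<M_1=1+v\ell_1<\Sigma/\ell_2 . \tag{7}$$
It remains to show that $\Phi_1'>\Phi_2'$.

(a) Put $N_i=(\ell_i-1)(\xi_i-\Phi_i)^2$. By (6),
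$$\tfrac12(\Phi_1'-\Phi_2')=\sigma(\varepsilon+\tfrac32v)-(\gamma_2N_2-\gamma_1N_1).$$
Concavity gives $\gamma_1\ge\gamma_2$ if $\ell_1\ge1$, and $\gamma_2\ge\gamma_1$ if $\ell_2\le1$. In the remaining case $N_1<0<N_2$. So in every case
$$\gamma_2N_2-\gamma_1N_1\le\Gamma\max(N_2-N_1,0).$$
Next,
$$N_2-N_1=\varepsilon(\sigma-1)+v\,[\,2\sigma-4+v(\ell_2-\ell_1)\,],$$
and $v(\ell_2-\ell_1)<\varepsilon/\xi_1\le2-\sigma/2$. Thus $N_2-N_1<(\sigma-1)(\varepsilon+\frac32v)$, and the claim follows.

(b) Replace $g(u)$ by its chord $\alpha+\bar\gamma u$ through the two points. Here $0<\alpha\le g_1<1$ and $\gamma_2\le\bar\gamma\le\gamma_1$. By (6), this replacement keeps $\Phi_1$ and $\Phi_2$, does not increase $\Phi_1'$, and does not decrease $\Phi'_2$. So it suffices to treat the chord.

For the chord, $\Phi=(B-1)/(\ell B)$ with $B=\alpha\ell^2+\bar\gamma(\ell-1)^2$. With $\Pi=\ell_1\ell_2$,
$$\Pi B_1B_2(\Phi_1+\Phi_2)=\Sigma B_1B_2-\ell_1B_1-\ell_2B_2 .$$
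At fixed $\Sigma$, the derivative of the right side with respect to $\Pi$ is $\Sigma$ times
$$\tfrac12B_1'B_2'-2\alpha\bar\gamma+3(\alpha+\bar\gamma)-4\bar\gamma/\Sigma .$$
Since $B'/2=\alpha\ell+\bar\gamma(\ell-1)$, we have $B_1'B_2'\ge4\alpha\bar\gamma(\Sigma-2)$. The last display therefore exceeds
$$\bar\gamma\,[\,3-4/\Sigma-2\alpha(3-\Sigma)\,]>0 .$$
As $\Pi$ decreases with $t$, the claim follows. ∎

If Lemma 2 applies at every zero of $w$, then $w$ has at most one zero in $(0,1)$ and passes there from $+$ to $-$. By (3), $F'$ cannot then show $(-,+)$.

Condition (a) can also be written as $(\Gamma-1)(\sigma-1)\le1$. It holds automatically when $\sigma\le2$ and $z_0\le5/8$.

### 4.4 The case $\delta<0$ with $s_1s_2c_3\le0$

Here $m\le0$, so $q(t)\le q(-t)$ and $z_2\le z_1$. Hence $\sigma\le2$ and $\Gamma=\gamma_1$. Only $z_0>5/8$ needs further work.

Since $q\propto z_0\ell^2-K(1-\ell)^2$, the inequality $q'(0)\le0$ reads
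$$z_0/K\le1-2/\Sigma .$$
Lemma 1(b) then gives $K\mu_i\ge\Sigma/[3(\Sigma-2)]$. The equation $w=0$ says that $\sigma=\sum_iK\mu_i\xi_i^3$. Combining this with $\xi_1^3+\xi_2^3\ge\sigma^3/4$ and $\sigma\ge4/\Sigma$ gives $3\Sigma(\Sigma-2)\ge4$. So $\Sigma>5/2$, and Lemma 2(b) applies if $\ell_1\ge1$.

Let $\ell_1<1$, and put $\tau=\ell_1(1-\xi_2)\in(0,1)$. By (7),
$$A_1=\frac{z_0}{K}\ell_1^2M_1<\frac{(\Sigma-2)\ell_1^2}{\ell_2}<\ell_1\tau,\qquad \sigma-1=\frac{1-\tau}{\ell_1}<\frac{\tau(1-\tau)}{A_1}.$$
In particular $A_1<\tau<1$, so $\Gamma\le5.8A_1$.

- If $A_1\le1/2$, then $\Gamma-1\le4A_1$ and $\sigma-1<1/(4A_1)$.
- If $A_1>1/2$, then $\sigma-1<1-A_1$, and $(5.8A_1-1)(1-A_1)\le4.8^2/23.2<1$.

In both cases Lemma 2(a) applies. Together with Sec. 4.2, this proves the theorem under (B), which includes the XXZ states with $c_3\le0$.

### 4.5 Symmetric XXZ states with $c_3\ge0$

Here $r^2=k+c_3^2$, and the numerator in (1) equals
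$$2s^2(u-c_3)^2-k(u^2-c_3^2)+k^2(1-y). \tag{8}$$
It is nonnegative for all $u\ge1$ unless
$$k(1+c_3)>2s^2(1-c_3). \tag{9}$$

Inequality (9) is the same as $(c^2-c_3^2)(1+c_3)>s^2(1-3c_3)$. The bounds defining the tetrahedron make this impossible for $c_3\ge1/3$. So (9) implies $c_3<1/3$ and $c>c_3$. It also implies
$$\delta<k\big[\tfrac12(1-c_3^2)-1+s^2+c^2\big]\le0 .$$

Assume (9) and $s>0$. Since $b^2(z_0-K)=d<0$ and $z\ge0$, we have $\xi_1\le2$. Put
$$C=\tfrac12(1-c_3)\in(\tfrac13,\tfrac12],\qquad \chi=2Cs^2/k<1-C .$$
Then $c\le C$, $s\le1-C$, $\beta=k(1-\chi)$, $\kappa=c^2k$ and $|e|=k(1-s^2-2C\chi)$. It follows that
$$z_0=\frac{c^2}{1-s^2-2C\chi},\qquad \Sigma=\frac{2z_0(1-\chi)}{c^2}>\frac{2z_0}{C},\qquad K>\frac{2Cz_0}{1-C}, \tag{10}$$
$$\frac1\sigma\ge\frac{\xi_*(1-s^2)}2\ge V(\chi):=\frac{1-\chi}{2}\Big(1+\frac{2\chi z_0}{C}\Big).$$
The function $V$ is concave, with $V(0)=\frac12$ and $V(1-C)=z_0-C(z_0-\frac12)$.

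If $z_0\le1/2$, then $1-1/\sigma\le\zeta_0\le1/\Gamma$, so Lemma 2(a) applies. If $z_0>1/2$, then $\sigma\le2$, which settles $z_0\le5/8$. If $z_0>5/8$, then $\Sigma>5/2$, which settles $\ell_1\ge1$.

It remains to treat $z_0>5/8$ and $\ell_1<1$. From $k\le2C(1-C)$ we get $s^2\le\chi(1-C)$. If $\chi\le2/5$, Eq. (10) would give $z_0\le1/(4-6\chi)\le5/8$. So $\chi>2/5$. Moreover,
$$V(\tfrac25)=0.3+0.24\,z_0/C\ge0.3+0.96(1-C)z_0\ge V(1-C).$$
By concavity, $1/\sigma\ge V(1-C)$. Lemma 1(a) shows that Lemma 2(a) applies provided
$$\zeta_0(\mu_0-1)\ge C(z_0-\tfrac12). \tag{11}$$

The left side of (11) is concave in $z_0$, because its Taylor coefficients beyond the linear one are negative. Also
$$\mu_0\big|_{z_0=3/4}=\tfrac2{\sqrt3}\ln(2+\sqrt3)>1.52,\qquad \mu_0\big|_{z_0=4/5}=\tfrac{\sqrt5}2\ln(2+\sqrt5)>1.61 .$$
Hence (11) holds for $z_0\le3/4$. It also holds for $z_0\le4/5$ when $C\le2/5$.

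We show that the other values do not occur. Let $z_0>3/4$, so that $\ell_2>2$. On the tetrahedron $1-r^2-k\ge0$. So the polar form $1-r^2-kt^2$ of $D$ at $(-t,t)$ is nonnegative. Since $D\propto\zeta_0\ell^2+K(1-\ell)^2$, this means
$$K(1-\ell_1)(\ell_2-1)\le\zeta_0\ell_1\ell_2 .$$
It follows that $K(1-\ell_1)\le\zeta_0(1+\ell_1)$, that is, $\ell_1^2\zeta_1\le\zeta_0$. Lemma 1(a) now gives $M_1\ge K\mu_0$.

On the other hand, (7) gives $M_1<\Sigma/(\Sigma-1)$. With (10), these two bounds yield
$$\mu_0<\frac{1-C}{C(2z_0-C)} .$$
The right side is below $1.37$ when $z_0\ge3/4$ and $C\ge2/5$. It is at most $30/19<1.58$ when $z_0\ge4/5$. Both contradict the values of $\mu_0$ above. This completes the proof of Theorem 1. ∎

## 5 Equations for boundaries

Let $\rho$ satisfy (A), (B) or (C), and let $\tilde S$ be nonconstant. The signs of $F'$ form a subsequence of $(+,-,+)$. Therefore **$\tilde S$ has at most one local minimum on $[0,\pi/2]$ besides $\theta=0$**.

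Equations (2) and (3) give
$$\tilde S''(\pi/2)=-\tfrac12F'(0)=\kappa T(r^2)-b^2-\frac{\delta}{1-r^2}.$$
If this quantity is positive, there is no interior minimum, and
$$\Delta=\min\{\Delta_0,\Delta_{\pi/2}\}$$
exactly. If it is negative, the only competitor of $\theta=0$ is the unique point where $F'$ changes from $+$ to $-$, when such a point exists.

A jump of the optimal angle requires two global minimizers, and one of them must be $\theta=0$. If an interior minimizer reaches an endpoint continuously, then $\tilde S''$ vanishes there. Every phase boundary in these classes therefore satisfies one of the four equations used in [5]:
$$\tilde S''(0)=0,\qquad\tilde S''(\pi/2)=0,\qquad\Delta_0=\Delta_{\pi/2},\qquad\Delta_0=\Delta_\vartheta .$$
The jump between $\pi/2$ and an interior angle, left open in [5,6], cannot occur. Neither can a jump between two interior angles. This covers all thermal states of the XXZ dimer in a uniform field studied in [6].

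## 6 Phase diagram for the symmetric XXZ state

**Theorem 2.** For symmetric XXZ states of full rank, the following hold.

1. If $|c_1|\le|c_3|$, then $\Delta=\Delta_0$. In particular, this holds for all $c_3\ge1/3$.
2. If $0\le c_3<1/3$, a nonconstant $\tilde S$ has a unique minimizer. It is $0$ if $\tilde S''(0)>0$, it is $\pi/2$ if $\tilde S''(\pi/2)>0$, and it is interior if both derivatives are negative. The phase $\Delta_\vartheta$ has positive area in every such section.
3. If $c_3\le-4/5$, then $\Delta=\min\{\Delta_0,\Delta_{\pi/2}\}$.

The formulas for $\Delta$ in parts 1 and 3 extend to the faces of the tetrahedron by continuity.

### 6.1 Upper part of the tetrahedron

For $c_3\ge0$, part 1 follows from (9). For $c_3<0$ and $c\le|c_3|$, we have $k\le s^2$, so (8) is nonnegative.

By Sec. 4.5, $F'$ never shows $(-,+)$ when $c_3\ge0$. Since $\tilde S''(0)=F'(1)/2$ and $\tilde S''(\pi/2)=-F'(0)/2$, this gives the three alternatives of part 2.

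For $s\ne0$, the function $\tilde S$ is nonconstant: either (8) is positive for $y<1$, or $w$ has at most one zero. The minimizer is then unique, so it depends continuously on the state.

Choose $c'$ with $c_3<c'<(1-c_3)/2$. At $s=0$, $c=c'$, Eq. (1) gives $F'<0$ on $[0,1]$, and this persists for small $s\neq0$. For such $s$, the minimizer moves continuously from $0$ to $\pi/2$ as $c$ goes from $0$ to $c'$. It therefore takes interior values, and this is an open condition. Part 2 follows.

Condition (9) also separates the deficit from the discord. For $c_3\ge0$, the phase $\Delta_\vartheta$ lies in the region $\delta<0$. There the optimal angle for the discord is always $\pi/2$, by the criterion of Chen et al. [7].

### 6.2 Lower part of the tetrahedron

Let $c_3\le-4/5$. By part 1, Sec. 3 and density, we may assume $c>|c_3|$, $s>0$ and $e<0$. If $F'(0)<0$, Sec. 5 gives the claim. So suppose $F'(0)\ge0$. We will show that $F'>0$ on $(0,1)$.

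All functions are evaluated at $x=0$. There
$$z=r^2\ge0.64,\qquad\zeta\le0.36,\qquad n=-sL,\qquad L=|c_3|+r^2\ge1.44 .$$
Also $T\ge T(0.64)=(1.25\ln3-1)/0.64>0.583$. Since $T'\ge T^2$, the function $1/T+z$ does not increase, so $1/T+z<2.355$.

*Step 1: the roots of $D$.* We have $\kappa\zeta+\delta z=n^2$. The assumption $\Psi\ge-s^2$ is therefore equivalent to
$$\delta\ge\frac{n^2T-s^2\zeta}{1+zT}. \tag{12}$$
As $n^2T>s^2$, this gives $\delta\ge n^2zT/(1+zT)>0.27n^2$. Moreover $n^2\ge c_3^2(b-m)^2$, so $\sqrt\delta>0.41|b-m|$.

Thus we are in case (i) of Sec. 4.2, with $x_2>2x_1>2$.

*Step 2: $F''(0)>0$.* At fixed $n$ and $z$, the quantity $\zeta\Psi'=\delta/\zeta-\kappa\zeta T'$ increases with $\delta$. At equality in (12), $\kappa T=s^2(L^2/\zeta+z)/(1/T+z)$. Hence, by (4),
$$\zeta\Psi'\ge s^2\Big(\frac25\cdot\frac{6.4}{2.355}-1\Big),\qquad\text{so}\qquad\Psi'>0.24s^2 .$$
Also $\Psi''\ge2\Psi'/\zeta$ by (4), and $e\ge-n^2/\zeta$ because $\delta>0$. Expanding (2) to second order in $x$ gives
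$$\tfrac12\varphi''(0)=s^4+6s^2\Psi-8sn\Psi'+e\Psi'+2n^2\Psi''\ge-5s^4+s^2\Big(8L+\frac{3L^2}{\zeta}\Big)\Psi'>1.9s^4 .$$
By (3), $F''(0)=\varphi''(0)/3>0$.

*Step 3: all $y$.* In (5), put $\omega=1/Y$, so that the kernel is $\omega^2(1-y\omega)^{-2}$. Let $\alpha+\alpha'\omega$ be the chord of the convex function $(1-y\omega)^{-2}$ through the two points where $h$ changes sign. The larger of these points is $\omega_1=x_2^{-2}<1/3$.

The slope $\alpha'$ is positive. The intercept $\alpha$ is at least that of the tangent at $\omega_1$, which is $(1-3y\omega_1)/(1-y\omega_1)^3>0$. The function minus its chord has the sign of $h$. Therefore
$$F'(y)\ge\alpha F'(0)+\tfrac12\alpha'F''(0)>0 .$$
This proves part 3. ∎

## 7 Conclusions and outlook

We have proved that the post-measurement entropy has at most one local minimum besides $\theta=0$ on the whole symmetric XXZ tetrahedron. The same holds on two full-dimensional regions of the space of X states. On these sets the four known boundary equations are exhaustive.

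In the tetrahedron, the optimal angle cannot jump for $c_3\ge0$, except at states where all angles are optimal. The variable-angle phase lies in $-4/5<c_3<1/3$, and the upper limit is sharp. We do not claim that $-4/5$ is sharp. The computations of [5] still show this phase at $c_3=-0.6$.

The classification of all X states is not finished. For states outside the XXZ family with $s_1s_2c_3>0$ and $\delta<0$, we have proved only the bound of eight interior extrema. We expect the bound of two to hold there as well. Proving it requires control of the complex zeros of $D$ beyond the criteria of Lemma 2.
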